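\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\cv}[1]{\vec{\mathbf{#1}}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\Ex}{\mathsf{E}}

\title{Large Parts of Locally Restricted Compositions.\\
A Proof by Renewal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every asymptotically free class of locally restricted compositions,
Bender, Canfield and Gao found the asymptotic behavior of the largest part,
the number of distinct parts, the multiplicities of parts and the probability
of being gap free. Their proof rests on the spectral theory of infinite
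transfer matrices. We give a short elementary proof of their whole theorem.
Cutting a composition at the occurrences of a fixed word turns it into a
sequence of independent pieces conditioned on their total size. If the pieces
arrive in a Poisson process, the Poisson law for large parts can be read off
directly. Apart from basic probability and Fourier series, we use only the
discrete renewal theorem.
\end{abstract}

\section{Introduction}

In many classes of compositions, among them the unrestricted, Carlitz and
alternating ones, a large part can be exchanged for any other large part.
Bender, Canfield and Gao~\cite{BCG} called such classes asymptotically free
and described their large parts in detail. Our goal is a simpler proof of
their main result, which is Theorem~\ref{thm:main} below. We use no result
from~\cite{BCG} or from the paper~\cite{BC2} on which it builds. The proof has
three steps.
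\begin{itemize}
\item[(a)]
Cut a composition at the occurrences of a fixed word. The pieces, called
loops, can be concatenated with no restrictions at all.
\item[(b)]
Show that the generating function for loops reaches the value 1 strictly
inside its interval of convergence. This gives a probability distribution on
loops with finite moments.
\item[(c)]
Let independent loops arrive in a Poisson process. The numbers of loops with
largest part $1,2,\ldots$ are then exactly independent and Poisson, and these
largest parts account for nearly all large parts.
\end{itemize}
We begin by recalling the setting of~\cite{BCG}.

\begin{definition}[Local restrictions]
A {\em word} $\cv c=c_1\cdots c_k$ is a finite, possibly empty, sequence of
positive integers, its {\em parts}. Its {\em length} is $k$ and its
{\em size} is $\Sigma(\cv c)=c_1+\cdots+c_k$.
Fix positive integers $m$ and $p$, the {\em modulus} and the {\em span}.
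Putting $c_i=0$ for $i<1$ and $i>k$, we call the tuples
$$
(i\bmod m;\ c_i,c_{i-1},\ldots,c_{i-p}),\qquad i\in\mathbb Z,
$$
the {\em windows} of $\cv c$. A {\em local restriction function} $\phi$
accepts or rejects each possible window, and accepts every $(i;0,\ldots,0)$.
The words all of whose windows are accepted form the class $\sC_\phi$ and are
called {\em compositions}. For a set $\Phi$ of such functions,
$\sC_\Phi=\bigcup_{\phi\in\Phi}\sC_\phi$.
\end{definition}

\begin{definition}[Recurrence and similarity]\label{def:rec}
A nonempty word $\cv s$ {\em occurs at $j$} in $\cv c$ if
$\cv s=c_i\cdots c_{i'}$ with $i\equiv j\pmod m$. It is {\em recurrent at $j$}
if, whenever $\cv a\,\cv x\,\cv z\in\sC_\phi$ with $\cv a$ and $\cv z$ of
length at least $p$, there are compositions $\cv a\,\cv x'\,\cv z\in\sC_\phi$
in which $\cv s$ occurs at $j$ arbitrarily many times. A word, or a single
part, is {\em recurrent} if it is recurrent at some $j$.

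The function $\phi$ is {\em recurrent} if each word that occurs in a
composition with at least $p$ parts on either side is recurrent. Recurrent
functions $\phi$ and $\phi'$ are {\em similar} if, for some shift $d$ and all
$j$, the words recurrent at $j$ for $\phi$ are exactly those recurrent at
$j+d$ for $\phi'$.
\end{definition}

\begin{definition}[Asymptotically free]\label{def:free}
Call $(j,\cv s,\cv t)$ a {\em slot} if $\cv s$ and $\cv t$ have length $p$ and
$\cv s\,x\,\cv t$ is recurrent at $j$ for infinitely many parts $x$. A
recurrent function is {\em asymptotically free} if
\begin{itemize}
\item[(a)]
each slot has a threshold such that, whenever $\cv s\,x\,\cv t$ occurs at $j$
in a composition, changing $x$ to any part above the threshold gives a
composition; and
\item[(b)]
there is at least one slot.
\end{itemize}
A finite nonempty set $\Phi$ is {\em asymptotically free} if its members are
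all similar to one asymptotically free function $\phi_0$.
\end{definition}

\begin{definition}[Statistics]
For a uniformly random composition of $n$ in $\sC_\Phi$, let $X_0$ be its
length, $X_k$ the number of parts equal to $k$, and $M_n$ the largest part.
Let $D_n$ count the recurrent $j$ with $X_j>0$, and $D_n(k)$ those with
$X_j=k$. The composition is {\em gap free} if $X_j>0$ for every recurrent
$j<M_n$.
\end{definition}

\begin{conventions}
As is implicit in~\cite{BCG}, each $\sC_\phi$ is assumed to contain
arbitrarily long compositions, so that recurrence is not vacuous. We write $r$
for the radius of convergence of the generating function of $\sC_\Phi$ by
size, $\log$ for the logarithm to base $1/r$, and $\gamma$ for Euler's
constant. The number of positive integers that are not recurrent is $\nu$; we
will see that it is finite. ``With probability tending to 1'' is abbreviated
a.a.s. Finally,
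$$
P_k(x)=\log e\sum_{\ell\ne0}\Gamma(k+2\pi i\ell\log e)\,
e^{-2\pi i\ell\log x},
$$
which has period 1 in $\log x$.
\end{conventions}

\begin{theorem}[Main theorem of \cite{BCG}]\label{thm:main}
Let $\Phi$ be asymptotically free and let $\omega(n)\to\infty$ be arbitrary.
There are constants $B,C>0$ for which the following hold as $n\to\infty$.
\begin{itemize}
\item[(a)]
For recurrent $k$, the difference $X_k/X_0-\Ex X_k/\Ex X_0$ tends to $0$ in
probability and $\Ex X_k/\Ex X_0$ has a limit $u_k$. Moreover $u_k\sim Br^k$
as $k\to\infty$, and $C=B\lim\Ex X_0/n$.
\item[(b)]
We have $|M_n-\log n|<\omega(n)$ a.a.s., and
$$
\Ex M_n=\log\frac{Cn}{1-r}+\gamma\log e-\frac12
-P_0\Bigl(\frac{Cn}{1-r}\Bigr)+o(1).
$$
\item[(c)]
We have $|D_n-\log n|<\omega(n)$ a.a.s., and
$$
\Ex D_n+\nu=\log(Cn)+\gamma\log e-\frac12-P_0(Cn)+o(1).
$$
\item[(d)]
The probability $q_n(k)$ of being gap free with largest part $k$ satisfies
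$$
q_n(k)\sim Q_n(k):=\exp\Bigl(-\frac{Cnr^{k+1}}{1-r}\Bigr)
\prod_{j=1}^k\bigl(1-e^{-Cnr^j}\bigr)
$$
uniformly for $|k-\log n|<\omega_d(n)$, for some $\omega_d(n)\to\infty$.
For fixed $D$ and large $n$, it is bounded below by a positive constant on
$|k-\log n|<D$.
\item[(e)]
The probability $q_n$ of being gap free satisfies
$$
q_n\sim\sum_{k\ge1}Q_n(k)\sim\sum_{|k-\log n|<\omega(n)}Q_n(k)\sim p_N,
\qquad N=\Bigl\lfloor\frac{Cn}{1-r}\Bigr\rfloor,
$$
where $p_0=1$ and $p_i=\sum_{k=0}^{i-1}\binom ik r^k(1-r)^{i-k}p_k$ for $i>0$.
\item[(f)]
For fixed $k\ge1$, the probability $g_n(k)$ that the largest part occurs
exactly $k$ times satisfies
$$
g_n(k)\sim\frac{(1-r)^k}{k!}P_k\Bigl(\frac{Cn}{1-r}\Bigr)
+\frac{(1-r)^k\log e}{k}.
$$
\item[(g)]
For fixed $k\ge1$,
$$
\Ex D_n(k)=\frac{P_k(Cn)}{k!}+\frac{\log e}{k}+o(1).
$$
The probability $m_n(k)=\Ex(D_n(k)/D_n)$ that a random one of the recurrent
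part sizes present has multiplicity $k$ is asymptotic to
$\Ex D_n(k)/\log n$. (Here $0/0=0$.)
\item[(h)]
Replacing $\Phi$ by another finite nonempty set of functions similar to its
members changes none of $r$, $B$ and $C$.
\end{itemize}
\end{theorem}

\noindent
In~\cite{BCG}, parts (b) and (c) are printed with $+P_0$. The correct sign is
the one above, as Bender and Gao pointed out in~\cite{BG16}.

Parts (b)--(g) will follow from the next theorem. Its part (a), with $w$
allowed to grow slowly, is Theorem~3 of~\cite{BCG}.

\begin{theorem}[Poisson comparison]\label{thm:Poisson}
Let $\Phi$ be asymptotically free, and let $Z_0,Z_1,\ldots$ be independent
Poisson variables with $\Ex Z_j=Cnr^j$.
\begin{itemize}
\item[(a)]
For fixed $w$, the total variation distance between $(X_j)_{j>\log n-w}$ and
$(Z_j)_{j>\log n-w}$ tends to $0$.
\item[(b)]
$\Pr(M_n\ge j)=O(nr^j)$, uniformly in $j$.
\item[(c)]
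For fixed $K$, $\Pr(X_j<K)=O((nr^j)^{-1/2})$, uniformly in recurrent $j$.
\end{itemize}
\end{theorem}

\section{Discussion and Examples}

\begin{remark}[Earlier proofs]
The proof in~\cite{BCG} starts from the theory of Bender and
Canfield~\cite{BC2}, which uses analytic perturbation of an infinite transfer
matrix to obtain a simple dominant pole and a central limit theorem. It then
proves a large deviation bound and a separation lemma for large parts, counts
compositions with any fixed number of marked large parts, and applies a
Poisson criterion based on factorial moments. The later extension to
sequential structures~\cite{BG16} takes the same route, and we know of no
other proof in this generality. None of these steps is needed here. Our last
step, from Theorem~\ref{thm:Poisson} to the formulas, follows the outline
of~\cite{BCG}, but handles all the statistics by a single comparison.
\end{remark}

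\begin{remark}[Sources of the ideas]
Studying rare events by cutting a Markov chain at its returns to one state is
classical; see Keilson~\cite{Kei}. Hitczenko and Savage~\cite{HS} treated
unrestricted compositions through independent geometric variables. The closest
probabilistic work is that of Pittel~\cite{Pit}, who found the laws of the
largest parts of Carlitz compositions by approximating all but a short final
stretch by a Markov chain. Large components of supercritical sequences were
studied by Gourdon~\cite{Gou} and by Bender and Gao~\cite{BG14}.
Stufler~\cite{Stu} showed that all but $o(n)$ components of a dense Gibbs
partition are close to independent; equation~(\ref{eq:early}) below is an easy
statement of that kind.

Lemma~\ref{lem:super} is a form of strong positive recurrence, for which see
Vere-Jones~\cite{VJ} and Swart~\cite{Swa}. Its proof adds states one at a
time, as in the state elimination algorithm for automata~\cite{MY}. Sharing
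the size of a part among several states adapts a device of~\cite{BC2}. The
meaning of $p_i$ is due to Hitczenko and Knopfmacher~\cite{HK}, and the view
of periodic terms as an effect of rounding is developed by Janson~\cite{Jan}.
Our contribution is to reduce every asymptotically free class to independent
loops by elementary means, and to derive the theorem from that reduction.
\end{remark}

\begin{example}[Carlitz compositions]
The proof expresses the constants through the loop generating function $L$ and
the number $\beta$ of Section~\ref{sec:lemmas}: we have $L(r)=1$ and
$C=\beta/(rL'(r))$. For Carlitz compositions, in which adjacent parts differ,
cut after each part 1. A loop is a nonempty Carlitz word without 1's, followed
by a~1. The Carlitz words without 1's have generating function
$G(x)=\bigl(1-\sum_{j\ge2}x^j/(1+x^j)\bigr)^{-1}$. Hence $L(x)=x(G(x)-1)$ and
$\beta=rG(r)^2$, which give
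$$
\sum_{j\ge1}\frac{r^j}{1+r^j}=1,\qquad
C=\Bigl(\sum_{j\ge1}\frac{jr^j}{(1+r^j)^2}\Bigr)^{-1}=0.45636\ldots,
$$
in agreement with~\cite{BCG}.
\end{example}

\begin{example}[Size of the oscillation]
Since $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$, the terms $\pm\ell$ of $P_0$
together have amplitude
$\bigl(2\log e/(\ell\sinh(2\pi^2\ell\log e))\bigr)^{1/2}$, which decreases as
$r$ grows. At $r=1/2$ it is about $1.573\times10^{-6}$ for $\ell=1$, and the
other amplitudes total less than $10^{-12}$. Thus $|P_0|<1.6\times10^{-6}$ for
$1/2\le r<1$. The figure $10^{-6}$ given in passing in~\cite{BCG} is slightly
too small near $r=1/2$.
\end{example}

\section{Statement of Lemmas}\label{sec:lemmas}

Fix the asymptotically free function $\phi_0$ and a word $\cv o$ of length $p$
that is recurrent for it, say at $j_0$. Let $\phi$ be any function similar to
$\phi_0$, with shift $d$, and put $j_\phi=j_0+d$. An occurrence of a word in a
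composition is {\em interior} if it has more than $p$ parts on either side.

\begin{definition}[Markers, frames and loops]
A {\em marker} is an occurrence of $\cv o$ at $j_\phi$. Markers may overlap.
A {\em frame} is a composition in $\sC_\phi$ with exactly one marker. A
{\em loop} is a nonempty word $\cv y$ such that $\cv o\,\cv y$ is recurrent at
$j_\phi$ and, when placed there, contains exactly two markers: its first $p$
parts and its last $p$ parts.
\end{definition}

\noindent
By similarity, {\em the set of loops does not depend on $\phi$}.

\begin{lemma}[Cutting at markers]\label{lem:cut}\leavevmode
\begin{itemize}
\item[(a)]
A word is recurrent at $j$ if and only if it has an interior occurrence at
$j$. In that case it has one between two interior markers.
\item[(b)]
Inserting a sequence of loops right after the marker of a frame gives a
bijection from the tuples $(\cv f,\cv y_1,\ldots,\cv y_k)$ of a frame and
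$k\ge0$ loops to the compositions in $\sC_\phi$ that have a marker. The loops
are the pieces between the ends of consecutive markers.
\item[(c)]
For any words $\cv s,\cv t$, the set of $k$ such that $\cv s\,k\,\cv t$ is a
loop is finite or cofinite. For at least one pair it is cofinite.
\end{itemize}
\end{lemma}

\noindent
In particular the recurrent parts are the parts of loops, $\nu$ is finite, and
every large integer is the size of a loop.

Let $\sW$ consist of the empty word and all words having an occurrence, in a
composition of $\sC_\phi$, that includes at most one whole marker. It contains
the loops, the frames, the compositions without markers, and all blocks of
consecutive parts of these. Let $L(x)$ and $W(x)$ be the generating functions,
by size, of the loops and of $\sW$.

\begin{lemma}[Supercriticality]\label{lem:super}
There are $0<r<\rho<1$ with $L(r)=1$ and $W(\rho)<\infty$.
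\end{lemma}

\noindent
From now on $r$ denotes this root, which does not depend on $\phi$. It is
identified with the radius of convergence in Section~\ref{sec:Poisson}. A
{\em random loop} equals $\cv y$ with probability $r^{\Sigma(\cv y)}$. Since
$L(\rho)<\infty$, its size has a finite mean $\mu$ and finite variance. Let
$a_0$ be its expected length. For $k\ge1$, let $a_k$ be its expected number of
parts equal to $k$, and $b_k$ the probability that its largest part is $k$.

\begin{lemma}[Large parts of a loop]\label{lem:geom}
There is a $\beta>0$ such that $a_k\sim b_k\sim\beta r^k$ as $k\to\infty$.
\end{lemma}

\begin{lemma}[Finite unions]\label{lem:union}
There are a number $\sigma>r$ and a nonempty set $\sF$ of frames, each
labelled by its function $\phi\in\Phi$, with the following property. After
$O(\sigma^{-n})$ objects are removed from each side, Lemma~\ref{lem:cut}(b)
gives a bijection from the tuples $(\cv f,\cv y_1,\ldots,\cv y_k)$ of total
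size $n$ with $\cv f\in\sF$ to the compositions of $n$ in $\sC_\Phi$.
\end{lemma}

\begin{lemma}[Two sums]\label{lem:sums}
For fixed $k\ge1$ and $x\to\infty$,
\begin{align*}
f(x)&:=\sum_{j\ge1}\bigl(1-e^{-xr^j}\bigr)
=\log x+\gamma\log e-\tfrac12-P_0(x)+o(1),\\
h_k(x)&:=\sum_{j\in\mathbb Z}(xr^j)^ke^{-xr^j}=(k-1)!\,\log e+P_k(x).
\end{align*}
The function $h_k$ lies between two positive constants, and its terms with
$j\le0$ total $o(1)$.
\end{lemma}

\section{Proof of Lemma~\ref{lem:cut}}

Definition~\ref{def:rec} has the following consequence.
\begin{itemize}
\item[$(*)$]
Given an interior occurrence of a word, and a word $\cv s$ recurrent at $j$,
we can change the composition after that occurrence so that $\cv s$ has a
later interior occurrence at $j$.
\end{itemize}
To see this, let $\cv a$ run to the end of the given occurrence and let
$\cv z$ be the last $p$ parts. Ask for so many copies of $\cv s$ that one of
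them meets neither $\cv a$ nor the last $p+1$ parts.

Applying $(*)$ three times puts any word recurrent at $j$ between two interior
markers, at $j$. For the converse in (a), a word with an interior occurrence
is recurrent, and only the residue is in question. Let $J(\cv w)$ be the set
of residues at which $\cv w$ is recurrent. Choose a recurrent $\cv s$ with
$|J(\cv s)|$ least, and $j\in J(\cv s)$. If $\cv w$ has an interior occurrence
at $i$, then $(*)$ extends it to an interior word $\cv w'=\cv w\cdots\cv s$
with $\cv s$ at $j$. Now $\cv w'$ is recurrent and
$J(\cv w')+(j-i)\subseteq J(\cv s)$. By minimality these two sets are equal,
so $i\in J(\cv w')\subseteq J(\cv w)$. This proves (a).

For (b), suppose that $\cv a$ and $\cv a\,\cv y$ both end in a marker. They
have the same last $p$ parts and the same length modulo $m$. Hence, for any
$\cv z$,
\begin{equation}\label{eq:splice}
\{\text{windows of }\cv a\,\cv y\,\cv z\}
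=\{\text{windows of }\cv a\,\cv z\}\cup
\{\text{windows inside }\cv o\,\cv y\},
\end{equation}
where $\cv o\,\cv y$ is placed at $j_\phi$. So the piece $\cv y$ between the
ends of consecutive markers of a composition can be deleted or repeated.
Repeating it gives an interior occurrence of $\cv o\,\cv y$, so $\cv y$ is a
loop by (a). Deleting all these pieces leaves a frame. Conversely, the windows
inside $\cv o\,\cv y$ are accepted for every loop $\cv y$. So $\cv y$ can be
inserted after any marker, and this creates exactly one new marker, at its
end. The two operations are inverse to each other.

Since (c) concerns only loops, we may take $\phi=\phi_0$. A part larger than
all parts of $\cv o$ lies in no marker, and exchanging it for another such
part leaves the markers unchanged. Suppose that $\cv s\,k\,\cv t$ is a loop
for infinitely many $k$. For large such $k$, the word
$\cv o\,\cv s\,k\,\cv t$ begins and ends with $\cv o$, so it has at least $p$
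parts on each side of $k$. The nearest $p$ on each side form a slot. In a
composition using one of these loops we may therefore change $k$ to any large
$k'$, and then $\cv s\,k'\,\cv t$ is a loop by (b). Finally, a slot exists,
and by (a) it occurs between two markers with a large middle part. Changing
that part in the same way shows that the loop containing it gives a cofinite
pair. \qed

\section{Proof of Lemma~\ref{lem:super}}

{\bf A digraph.}
A {\em state} is a pair $v=(j,\cv w)$, where $\cv w$ has length $p$ and is
recurrent at the residue $j$. Let $V$ be the set of states and let
$o=(j_\phi,\cv o)$. Give $v$ the size $|v|=\Sigma(\cv w)/p$, so that
\begin{equation}\label{eq:summable}
\sum_{v\in V}x^{|v|}\le m\Bigl(\sum_{i\ge1}x^{i/p}\Bigr)^p<\infty
\qquad(0<x<1).
\end{equation}
Draw an arc from $(j,c_1\cdots c_p)$ to $(j+1,c_2\cdots c_{p+1})$ whenever
$c_1\cdots c_{p+1}$ is recurrent at $j$. The size of a walk is the sum of the
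sizes of its states. A word of length at least $p$ that is recurrent at $j$
traces a walk, which determines the word. Each part lies in at most $p$ of the
states, so the size of the walk is at most that of the word.

A {\em return to $v$} is a walk of at least one step from $v$ to $v$ with no
other visit to $v$; in its size, $v$ is counted once. For a loop $\cv y$, the
word $\cv o\,\cv y$ traces a return to $o$. Conversely, a return to $o$ spells
a word $\cv o\,\cv y$ inside which all windows are accepted, so $\cv y$ is a
loop by (\ref{eq:splice}) and Lemma~\ref{lem:cut}(b). Around a closed walk
each of the $p$ coordinates has the same sum, so this return has size
$\Sigma(\cv y)$. Thus $L$ is the generating function of the returns to $o$. By
Lemma~\ref{lem:cut}(a), every state lies on such a return.

\medskip\noindent
{\bf Walks avoiding $o$.}
For $U\subseteq V$, let $H_U$ be the generating function of the walks in $U$,
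including the empty one. Put $H=H_{V\setminus\{o\}}$. We claim that
\begin{equation}\label{eq:claim}
\text{if $0<x<1$ and $L(x)<\infty$, then $H$ converges at some point
beyond $x$.}
\end{equation}
Fix $x_1\in(x,1)$. By (\ref{eq:summable}), removing finitely many states from
$V\setminus\{o\}$ leaves a set $U$ with $\sum_{v\in U}x_1^{|v|}<1$. Then
$H_U(x_1)$ is bounded by a convergent geometric series. We put the removed
states back one at a time.

Suppose that $H_U$ converges beyond $x$, and let $v\notin U\cup\{o\}$. Let $R$
be the generating function of the returns to $v$ whose other states lie in
$U$. Since $R\le H_U$ on $(0,1)$, it too converges beyond $x$. Some return to
$o$ visits $v$. Any sequence of returns counted by $R$ can be spliced in at
that visit, and the results are distinct returns to $o$. As $L(x)<\infty$, we
get $\sum_iR(x)^i<\infty$, that is, $R(x)<1$. By continuity $R<1$ a little
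beyond $x$. Cutting a walk at its visits to $v$ shows that there
$$
H_{U\cup\{v\}}\le H_U+\frac{H_U^2}{1-R}<\infty.
$$
This proves (\ref{eq:claim}).

\medskip\noindent
{\bf Conclusion.}
There are at most $2^n$ words of size $n$, so $L(x)<\infty$ for $x<1/2$. Since
$L\le H$, (\ref{eq:claim}) shows that $\{x\in(0,1):L(x)<\infty\}$ is an open
interval $(0,x_0)$. Hence $L(x_0)=\infty$; if $x_0=1$, this holds because
there are infinitely many loops. So $L$ increases continuously from $0$ to
$\infty$ on $(0,x_0)$, and $L(r)=1$ for exactly one $r$. By (\ref{eq:claim}),
$H(\rho)<\infty$ for some $\rho\in(r,1)$.

Words of bounded length have a convergent generating function at $\rho$. Take
a long occurrence that includes no marker and remove $p+1$ parts from each
end. What remains is interior, so by Lemma~\ref{lem:cut}(a) it traces a walk
avoiding $o$. The generating function of such words therefore converges at
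$\rho$. An occurrence with one marker consists of $\cv o$ between two
occurrences with none. Hence $W(\rho)<\infty$. \qed

\section{Proofs of Lemmas~\ref{lem:geom}, \ref{lem:union}
and~\ref{lem:sums}}

\begin{proof}[Proof of Lemma~\ref{lem:geom}]
Splitting a loop at a part $k$ gives
$$
a_kr^{-k}=\sum_{\cv s,\cv t\in\sW}r^{\Sigma(\cv s)+\Sigma(\cv t)}\,
\mathbf 1[\,\cv s\,k\,\cv t\text{ is a loop}\,].
$$
Without the indicators the sum is $W(r)^2<\infty$. By Lemma~\ref{lem:cut}(c),
each indicator is eventually constant and at least one is eventually~1. By
dominated convergence the sum has a limit $\beta>0$. Keeping only the pairs
whose parts are all less than $k$ gives a lower bound for $b_kr^{-k}$ with the
same limit. Since $b_k\le a_k$, we are done.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:union}]
Order $\Phi$ and assign each composition to the first class that contains it.
Fix $\phi\in\Phi$. Call an earlier function $\psi$ {\em tolerant} if, for
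every loop $\cv y$, it accepts all windows inside $\cv o\,\cv y$ placed at
$j_\phi$. For each other earlier $\psi$, choose a loop for which this fails.
Call a composition in $\sC_\phi$ {\em typical} if it has a marker and uses all
the chosen loops.

A typical composition lies in no $\sC_\psi$ with $\psi$ earlier and
intolerant. For tolerant $\psi$, (\ref{eq:splice}) shows that it lies in
$\sC_\psi$ exactly when its frame does. So it is assigned to $\phi$ exactly
when its frame lies in no $\sC_\psi$ with $\psi$ tolerant. Put the frames with
this property into $\sF$, for each $\phi$. All frames of the first function
qualify, so $\sF$ is nonempty.

The compositions in $\sC_\phi$ that are not typical have generating function
at most
$$
W(x)+\sum_{\cv y\text{ chosen}}\frac{W(x)}{1-(L(x)-x^{\Sigma(\cv y)})}.
$$
By Lemma~\ref{lem:super} this series converges at some $\sigma>r$, so its
coefficients are $O(\sigma^{-n})$. Take the least $\sigma$ over $\phi\in\Phi$,
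and remove these compositions and their tuples.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sums}]
Write $\chi_\ell=2\pi i\ell\log e$ and let $T$ be exponential with mean~1.
Since $1-e^{-xr^j}=\Pr(\log(x/T)\ge j)$ and $\Ex|\log T|<\infty$,
$$
f(x)=\Ex\max(0,\lfloor\log(x/T)\rfloor)=\Ex\lfloor\log(x/T)\rfloor+o(1).
$$
For $y\notin\mathbb Z$ we have
$\lfloor y\rfloor=y-\frac12-\sum_{\ell\ne0}e^{-2\pi i\ell y}/(2\pi i\ell)$,
and the symmetric partial sums are uniformly bounded. Put $y=\log(x/T)$ and
take expectations term by term. The formula for $f$ follows from
$\Ex\log T=-\gamma\log e$ and $\Ex T^{\chi_\ell}=\chi_\ell\Gamma(\chi_\ell)$.

As a function of $\log x$, $h_k$ is smooth and positive with period~1.
Unfolding the sum shows that the coefficient of $e^{-2\pi i\ell\log x}$ in its
Fourier series is
$$
\log e\int_0^\infty t^{k+\chi_\ell-1}e^{-t}\,dt=\log e\;\Gamma(k+\chi_\ell).
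$$
Since $t^ke^{-t}=O(1/t)$, the terms with $j\le0$ total $O(1/x)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Poisson}}\label{sec:Poisson}

We use the renewal theorem of Erd\H os, Feller and Pollard~\cite{EFP}:
{\em for i.i.d.\ positive integer variables with finite mean $\mu$, whose
possible values have greatest common divisor $1$, the probability $\eta(d)$
that some partial sum equals $d$ tends to $1/\mu$ as $d\to\infty$.}
It applies to the sizes of random loops by Lemma~\ref{lem:cut}(c). Set
\begin{equation}\label{eq:BC}
B=\beta/a_0,\qquad C=\beta/\mu.
\end{equation}

\noindent
{\bf The model.}
Let $F$ be the generating function of $\sF$. It converges beyond $r$ by
Lemma~\ref{lem:super}. Choose $\cv f\in\sF$ with probability
$r^{\Sigma(\cv f)}/F(r)$. Independently, let i.i.d.\ random loops arrive at
the times of a Poisson process of rate~1. Let $S(t)$ be the total size of the
frame and the loops that have arrived by time $t$. Let $E_n$ be the event that
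$S$ takes the value $n$. In this model, the $X_j$ count parts in the frame and
in those loops after whose arrival $S\le n$.

Put $t_\pm=(n\pm2n^{3/4})/\mu$ and
$$
G_n=\{S(t_-)\le n-n^{3/4}\text{ and }S(t_+)>n\}.
$$
Since $S(t)$ has mean $\mu t+O(1)$ and variance $O(t)$, Chebyshev's inequality
gives $\Pr(G_n)=1-O(n^{-1/2})$. Given a history up to time $t_-$ with
$S(t_-)\le n-n^{3/4}$, the probability of $E_n$ is
$\eta(n-S(t_-))=1/\mu+o(1)$, uniformly. Hence $\Pr(E_n)\to1/\mu$ and,
uniformly in the event $\mathcal A$,
\begin{align}
\Pr(\mathcal A\mid E_n)&=O(\Pr(\mathcal A))
&&\text{for all $\mathcal A$,}\label{eq:all}\\
\Pr(\mathcal A\mid E_n)&=\Pr(\mathcal A)+o(1)
&&\text{if $\mathcal A$ is determined by time $t_-$.}\label{eq:early}
\end{align}

Each tuple of total size $n$ is the beginning of the process with the same
probability $r^n/F(r)$, and these events partition $E_n$. So there are
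$F(r)\Pr(E_n)r^{-n}$ such tuples, and conditioning on $E_n$ selects one
uniformly. By Lemma~\ref{lem:union}, the number of compositions of $n$ is
asymptotic to $(F(r)/\mu)r^{-n}$, so $r$ is the radius of convergence. The
same lemma shows that the conditioned model is within $O((r/\sigma)^n)$ of a
uniform composition in total variation. We may therefore prove (a) and (c) in
the conditioned model.

\medskip\noindent
{\bf Proof of (a).}
Let $Y_j$ be the number of loops with largest part $j$ that arrive by time
$t_-$. The $Y_j$ are independent Poisson variables with means $t_-b_j$. Let
$Y_j^+\ge Y_j$ be the number of parts $j$ in the loops that arrive by time
$t_+$; its mean is $t_+a_j$. Restrict $j$ to $j>\log n-w$. Then
$\sum_jnr^j=O(1)$, and by Lemma~\ref{lem:geom} both means are $(C+o(1))nr^j$
uniformly. Thus
\begin{equation}\label{eq:means}
\sum_j\Ex(Y_j^+-Y_j)=o(1),\qquad \sum_j|\Ex Y_j-\Ex Z_j|=o(1).
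\end{equation}
A.a.s.\ $G_n$ holds and the frame has no part in this range, and then
$Y_j\le X_j\le Y_j^+$. By (\ref{eq:means}), a.a.s.\ $X_j=Y_j$ throughout the
range. By (\ref{eq:all}) this remains true given $E_n$. By (\ref{eq:early}),
conditioning on $E_n$ changes the law of $(Y_j)$ by $o(1)$ in total variation.
Finally, the distance between two Poisson laws is at most the difference of
their means, so (\ref{eq:means}) lets us replace $(Y_j)$ by $(Z_j)$.

\medskip\noindent
{\bf Proof of (b).}
Give each word $\cv w$ the weight $r^{\Sigma(\cv w)}$, and fix $\phi\in\Phi$
and a part $i$. The sequences of loops that complete a given frame to size $n$
are mutually exclusive beginnings of the sequence of arrivals, each with at
most $n$ loops. So their total weight is at most 1, and those containing $i$
have total weight at most $na_i$. The members of $\sW$ that contain $i$ have
total weight at most $W(r)^2r^i$. Hence the compositions of $n$ in $\sC_\phi$
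that contain $i$ have total weight at most
$$
W(r)^2r^i+W(r)\,na_i=O(nr^i).
$$
The total weight of all compositions of $n$ tends to $F(r)/\mu>0$. Now sum
over $\phi\in\Phi$ and $i\ge j$.

\medskip\noindent
{\bf Proof of (c).}
Loops containing a recurrent part $j$ arrive at a rate that is positive and at
least $b_j$. By Lemma~\ref{lem:geom}, this rate is at least $cr^j$ for some
$c>0$ independent of $j$. On $G_n$, $X_j$ is at least the number of such loops
that arrive by time $t_-$. A Poisson variable with mean $\lambda$ is less than
$K$ with probability $O(\lambda^{-1/2})$. Hence
$$
\Pr(X_j<K)=O\bigl(n^{-1/2}+(nr^j)^{-1/2}\bigr)=O\bigl((nr^j)^{-1/2}\bigr),
$$
and (\ref{eq:all}) completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a,h)]
Apply the strong law of large numbers in the unconditioned model. Almost
surely the number of loops counted is asymptotic to $n/\mu$, and so
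$X_k/n\to a_k/\mu$ for each $k\ge0$. By (\ref{eq:all}), this convergence holds
in probability for a uniform composition. There $0\le X_k/n\le1$, so also
$\Ex X_k/n\to a_k/\mu$. Part (a) follows with $u_k=a_k/a_0$, by
Lemma~\ref{lem:geom} and (\ref{eq:BC}). The numbers $r$, $\beta$, $a_0$ and
$\mu$ depend only on the set of loops, which proves (h).
\end{proof}

\noindent
{\bf One comparison for the remaining parts.}
Fix $K\ge2$; in (f) and (g) take $K=k+1$. Put $\zeta_j=\min(X_j,K)$ for
recurrent $j$, and $\zeta_j=K$ for $j=0$ and for the $\nu$ nonrecurrent $j$.
Put $\zeta'_j=\min(Z_j,K)$ for all $j\ge0$. For either sequence, let $M$ be
the last index of a nonzero entry, or 0 if there is none. Since
$nr^j=r^{j-\log n}$, Theorem~\ref{thm:Poisson}(b,c) gives
\begin{equation}\label{eq:tails}
\begin{aligned}
\Pr(\zeta_j<K)&=O\bigl(r^{(\log n-j)/2}\bigr)&&(j\le\log n),\\
\Pr(M\ge j)&=O\bigl(r^{j-\log n}\bigr)&&(j\ge\log n).
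\end{aligned}
\end{equation}
The same bounds plainly hold for $\zeta'$. In both sequences, then, all
entries with $j\le\log n-w$ equal $K$ with probability $1-O(r^{w/2})$. Apply
Theorem~\ref{thm:Poisson}(a) and then let $w\to\infty$ to get
\begin{equation}\label{eq:TV}
d_{\rm TV}(\zeta,\zeta')\to0.
\end{equation}

By Theorem~\ref{thm:Poisson}(c), a.a.s.\ $M_n$ exceeds all nonrecurrent parts.
In that case $M_n=M$, and the composition is gap free exactly when the support
of $\zeta$ is an initial segment of $\{0,1,\ldots\}$. In all cases $M-M_n$ is
bounded, so $\Ex M_n=\Ex M+o(1)$.

The variables $M$, $D_n+\nu$ and $D_n(k)$ count the $j\ge1$ for which
$M\ge j$, $\zeta_j>0$ and $\zeta_j=k$, respectively. For each of these events,
the probabilities for $\zeta$ and $\zeta'$ differ by $o(1)$ uniformly in $j$,
by (\ref{eq:TV}). They also differ by $O(r^{|j-\log n|/2})$, by
(\ref{eq:tails}), because each event is decided if $\zeta_j=K$ and is decided
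if $M<j$. So the differences sum to $o(1)$, and
\begin{equation}\label{eq:expect}
\begin{gathered}
\Ex M_n=f\Bigl(\frac{Cn}{1-r}\Bigr)+o(1),\qquad
\Ex D_n+\nu=f(Cn)+o(1),\\
\Ex D_n(k)=\frac{h_k(Cn)}{k!}+o(1).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b,c,g)]
The three expectations are given by (\ref{eq:expect}) and
Lemma~\ref{lem:sums}. For $s\ge0$, (\ref{eq:tails}) shows that with
probability $1-O(r^{s/2})$,
$$
\log n-s-1-\nu\le D_n\le M_n<\log n+s.
$$
This proves both concentration statements, and also
$\Ex(D_n-\log n)^2=O(1)$. The ratio $\theta=D_n(k)/D_n$ lies in $[0,1]$, and
it tends to 0 in probability because $\Ex D_n(k)=O(1)$. By the Cauchy--Schwarz
inequality,
$$
|m_n(k)\log n-\Ex D_n(k)|\le\Ex\bigl(\theta\,|\log n-D_n|\bigr)=o(1).
$$
Since $\Ex D_n(k)$ is bounded away from 0 for large $n$, this finishes (g).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(f)]
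By (\ref{eq:TV}), up to errors $o(1)$,
$$
g_n(k)=\sum_{j\ge0}\Pr(Z_j=k,\ Z_{j+1}=Z_{j+2}=\cdots=0)
=\frac{(1-r)^k}{k!}\,h_k\Bigl(\frac{Cn}{1-r}\Bigr).
$$
Lemma~\ref{lem:sums} evaluates the right side and bounds it away from 0.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(d,e)]
The support of $\zeta'$ equals $\{0,\ldots,k\}$ with probability
$(1-e^{-Cn})Q_n(k)$. So (\ref{eq:TV}) gives
\begin{equation}\label{eq:l1}
\sum_{k\ge1}|q_n(k)-Q_n(k)|\to0.
\end{equation}
If $|k-\log n|<D$, then
$$
Q_n(k)\ge\exp\Bigl(-\frac{Cr^{-D}}{1-r}\Bigr)
\prod_{i\ge0}\bigl(1-e^{-Cr^{D-i}}\bigr)>0.
$$
Hence $q_n(k)/Q_n(k)\to1$ uniformly in this range for each fixed $D$, and
therefore also when $D$ grows slowly enough. This proves (d). It also shows
that $q_n$ is bounded away from 0, so in (e) errors $o(1)$ suffice. The first
two estimates in (e) now follow from (\ref{eq:l1}) and the concentration of
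$M_n$.

For the last one, take independent samples from the law $\pi_j=(1-r)r^j$,
$j\ge0$. The probability that the values of the first $i$ samples form an
initial segment of $\{0,1,\ldots\}$ is $p_i$. Indeed, for $i>0$ the number $k$
of nonzero samples must be less than $i$, and subtracting 1 from them gives
$k$ independent samples from the same law. This is the stated recurrence.

Let $N'$ be an independent Poisson variable with mean $Cn/(1-r)$. The
multiplicities in the first $N'$ samples have the law of $(Z_j)_{j\ge0}$, so
$q_n=\Ex p_{N'}+o(1)$ by (\ref{eq:TV}). An additional sample matters only if
its value is new, so
$$
|p_{i+1}-p_i|\le\sum_{j\ge0}\pi_j(1-\pi_j)^i\le\frac{h_1((1-r)i)}{i}=O(1/i).
$$
A.a.s.\ $|N'-N|\le N^{3/4}$, and then $p_{N'}-p_N=O(N^{-1/4})$. Thus
$q_n=p_N+o(1)$.
\end{proof}

\end{document}
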